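\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{setting}[lemma]{Setting}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
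\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Dn}{D_{\mathrm{nil}}}
\newcommand{\Ds}{D_{\mathrm{ss}}}
\newcommand{\Dr}{D_{\mathrm{re}}}
\newcommand{\Di}{D_{\mathrm{im}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal Curvature Pinching of Nilpotent Cusps and Heintze Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete manifold of pinched negative curvature whose fundamental group has a $k$-step nilpotent subgroup of finite index. We show that $M$ has a complete metric with $-k^2\leq K\leq -1$. This answers a question of Belegradek and Kapovitch, who proved that no better pinching is possible. For $k\geq 2$, both inequalities can be made strict at every point, and the same optimal pinching is realized on finite volume manifolds with prescribed cusps. We also determine all the sectional curvature bounds that a negatively curved left-invariant metric on a given Heintze group can satisfy. Here the optimal pinching is not always attained. The obstructions are Jordan blocks of the defining derivation at the two ends of its spectrum, and certain Jordan blocks at twice the smallest real part. The proofs use 4-forms to keep the extreme eigenvalues of the curvature operator exactly constant under a deformation of the Lie bracket.
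\end{abstract}

\maketitle

\subsubsection*{Keywords}
Pinching; Negative Curvature; Cusps; Nilpotent Lie Groups; Heintze Groups

\subsubsection*{Mathematics Subject Classification} 53C20, 53C30, 22E25

\section{Introduction}

The pinching of a complete negatively curved metric is the ratio $\frac{\inf K}{\sup K}\geq 1$, where $K$ is the sectional curvature. Given a manifold, one would like to know the infimum of this ratio over all such metrics, and whether some metric attains it. Both problems are hard in general. For instance, Gromov and Thurston \cite{GT} found closed manifolds for which the infimum is arbitrarily large, and closed non-hyperbolic manifolds for which it is arbitrarily close to $1$.

For open manifolds, the basic obstruction to good pinching comes from the cusps. Their fundamental groups are virtually nilpotent, and iterated commutators have to shrink faster than generators as one moves into a cusp. Answering a question of Gromov, Belegradek and Kapovitch turned this into the following estimate \cite[Theorem 1.1]{BK1}.
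\begin{quote}
If $M$ is complete with $-b^2\leq K\leq -1$, $b\geq1$, and $\pi_1(M)$ contains a $k$-step nilpotent subgroup, then $b\geq k$.
\end{quote}
They also showed that the number $k$ cannot be increased. If $M$ has pinched negative curvature and the $k$-step nilpotent subgroup has finite index, then for each $\epsilon>0$ there is a complete metric on $M$ with $-(k+\epsilon)^2\leq K\leq -1$ \cite[Theorem 1.3]{BK1}. Right after this theorem, they raised the problem of removing $\epsilon$.

\begin{question}[Belegradek--Kapovitch \cite{BK1}]\label{question}
Does every such $M$ admit a complete metric with $-k^2\leq K\leq -1$?
\end{question}

For $k=1$ the answer is yes \cite[Corollary 1.3]{BK2}. For $k\geq 2$, the earlier results we know of concern homogeneous metrics. Eberlein and Heber \cite{EH} showed that every 2-step nilpotent Lie group $N$ has an extension $N\rtimes\RR$ with a left-invariant metric satisfying $-4\leq K\leq -1$. Healy \cite[Theorem 4.3]{Healy} stated the analogous result, with $-k^2\leq K\leq -1$, for Carnot groups of step $k$ (see Remark \ref{remark_Healy}). Homogeneous metrics of this kind cannot settle Question \ref{question}. There is a 4-step group $N$ of dimension $5$ for which all of them have pinching at least $25$ (Example \ref{example_filiform}).

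Our first result answers the question in full.

\begin{maintheorem}\label{main_cusp}
Let $M$ be a complete manifold of pinched negative curvature such that $\pi_1(M)$ has a $k$-step nilpotent subgroup of finite index.

Then $M$ admits a complete metric with $-k^2\leq K\leq -1$. If $k\geq 2$, the metric can be chosen so that $-k^2<K<-1$ for every 2-plane.
\end{maintheorem}

Combining our construction with Ontaneda's Riemannian hyperbolization \cite{Ontaneda} gives optimally pinched manifolds of finite volume. By the \textit{step} of a connected closed almost flat manifold we mean the step of a finite index nilpotent subgroup of its fundamental group.

\begin{maincorollary}\label{main_volume}
Let $Q$ be a closed almost flat manifold, possibly disconnected, that bounds a compact smooth manifold. Let $k$ be the largest step of its components, and assume $k\geq 2$.

Then there is a complete finite volume manifold $M$ with $-k^2<K<-1$ whose cusp cross-sections are diffeomorphic to the components of $Q$. No complete negatively curved metric on $M$ has pinching less than $k^2$.
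\end{maincorollary}

\begin{remark}
One can always take for $Q$ two copies of a connected almost flat manifold of step $k$. In Theorem \ref{main_cusp} and Corollary \ref{main_volume}, the estimate of Belegradek and Kapovitch forces $\inf K=-k^2$ and $\sup K=-1$. Thus, even in finite volume, equality in that estimate does not imply the existence of a single 2-plane of extremal curvature.
\end{remark}

We now turn to homogeneous metrics, where the answer is more delicate. Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\cN$, and let $D$ be a derivation of $\cN$ whose eigenvalues have positive real parts. The \textit{Heintze group} $S=N\rtimes_D\RR$ is the simply connected group with Lie algebra $\cS=\cN\oplus\RR H$, where $[X,H]=DX$ for $X\in\cN$. Every connected homogeneous manifold of negative curvature is isometric to a Heintze group with a left-invariant metric \cite{Heintze}.

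A left-invariant metric on $S$ is \textit{normalized} if $H+\cN$ contains a unit normal of $\cN$. Every left-invariant metric has exactly one normalized multiple. For $\lambda\in\RR$, let $\cN_\lambda$ be the largest $D$-invariant subspace on which all eigenvalues of $D$ have real part $\lambda$; it may be zero. Let $a$ and $b$ be the smallest and the largest $\lambda$ with $\cN_\lambda\neq0$. Let $\Dn$ be the nilpotent part in the Jordan decomposition of $D$.

\begin{maintheorem}\label{main_characterization}
Let $S=N\rtimes_D\RR$ be a Heintze group, and let $0<\alpha\leq\beta$. The following two conditions are equivalent.
\begin{enumerate}
\item $S$ has a normalized left-invariant metric with $-\beta^2\leq K\leq-\alpha^2$.
\item $\alpha\leq a$, $b\leq\beta$, and $\Dn(\cN)\cap\big(\cN_\alpha+[\cN_\alpha,\cN_\alpha]+\cN_\beta\big)=0$.
\end{enumerate}
In particular, the infimum $(b/a)^2$ of the pinching of negatively curved left-invariant metrics on $S$ is attained if and only if
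\[
\Dn(\cN)\cap\big(\cN_a+[\cN_a,\cN_a]+\cN_b\big)=0.
\]
This holds whenever $D$ is semisimple.
\end{maintheorem}

The necessity of $\alpha\leq a$ and $b\leq\beta$, and the sufficiency of $\alpha<a$ and $b<\beta$, follow from standard comparison and scaling arguments (cf.\ \cite{Heintze}, \cite{EH}). The content of the theorem lies in the cases of equality. Heintze groups that admit a left-invariant metric with $-4\leq K\leq-1$ were characterized in \cite{EH}. Theorem \ref{main_characterization} has no restriction on the pinching, the step, or the derivation.

\begin{remark}\label{remark_Healy}
Theorem \ref{main_characterization} contains the statement of Healy mentioned above. We do not rely on his proof. In its arXiv version, the bound $K\leq-3.5$ is claimed for the planes not contained in $\cN$ that meet neither the first nor the last layer. Such planes accumulate at planes of curvature $-1$, so a further argument is needed. Proposition \ref{prop_max} provides one.
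\end{remark}

The term $[\cN_a,\cN_a]$ may be unexpected, since it can lie in the interior of the spectrum of $D$. Because of it, attainment is not determined by $N$ and the Jordan form of $D$ (Example \ref{example_resonance}). It comes from the following rigidity statement. Any normalized metric satisfies its first hypothesis after an inner automorphism (Lemma \ref{lemma_normal}).

\begin{maintheorem}\label{main_rigidity}
Let $S=N\rtimes_D\RR$ be a Heintze group with a left-invariant metric for which $H$ is a unit normal of $\cN$. Suppose $-\beta^2\leq K\leq-\alpha^2$, where $0<\alpha\leq\beta$. Let $A=\frac12(D+D^T)$ be the shape operator of the horosphere $N$.

Then $\alpha\leq a$ and $b\leq\beta$, and
\[
A=\alpha\ \text{ on }\cN_\alpha,\qquad A=2\alpha\ \text{ on }[\cN_\alpha,\cN_\alpha],\qquad A=\beta\ \text{ on }\cN_\beta.
\]
\end{maintheorem}

Our method comes from Tatsuno's work on 2-step nilmanifolds \cite[Sections 2.4 and 4.3]{Tatsuno}. He proves that the pinching is exactly constant near $\mathrm{Heis}_3(\RR)\times\RR^{n-3}$ in the space of 2-step brackets. To do so he adds a 4-form to the curvature operator, in the manner of Thorpe \cite{Thorpe} and P\"uttmann \cite{Puttmann}, and chooses it so that an extremal block coming from a totally geodesic subalgebra splits off. Rough estimates then suffice for the other blocks.

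We use this idea near the abelian bracket. Replace the bracket $\mu$ of $\cN$ by $\epsilon\mu$. Continuity alone gives the desired curvature bounds only up to an error, as in \cite{BK1}. For the lower bound, $\cN_b\oplus\RR H$ is totally geodesic and Tatsuno's splitting removes the error. For the upper bound, $\cN_a\oplus\RR H$ is usually not even a subalgebra. We split off instead a subspace that moves with $\epsilon$. It is spanned by the bivectors
\[
x\wedge H\quad\text{and}\quad x\wedge y-\frac{\epsilon}{2a}\,\mu(x,y)\wedge H,\qquad x,y\in\cN_a.
\]
One of its couplings to the remaining bivectors is not removed by our choice of 4-form, but it vanishes by the Jacobi identity. To prove Theorem \ref{main_cusp}, we apply these exact bounds to the graded Lie algebra of $\cN$. We then let the cusp converge to the resulting homogeneous model so slowly that the curvature gained dominates the non-graded part of the bracket.

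\subsubsection*{Organization.} Section \ref{section_preliminaries} collects the curvature formulas. The lower curvature bound is proved in Section \ref{section_minimum} and the upper bound in Section \ref{section_maximum}. Section \ref{section_proofs} proves the main results: Theorem \ref{main_cusp} and Corollary \ref{main_volume} in Section \ref{section_cusps}, Theorem \ref{main_rigidity} in Section \ref{section_rigidity}, and Theorem \ref{main_characterization} in Section \ref{section_characterization}. Examples are given in Section \ref{section_examples}.

\section{Preliminaries}\label{section_preliminaries}

\subsection{Modified Curvature Operators}

Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We view the curvature operator as the symmetric bilinear form on bivectors given by
\[
R(X\wedge Y,X'\wedge Y')=\la R(X,Y)Y',X'\ra .
\]
Thus $K(X,Y)=R(X\wedge Y,X\wedge Y)$ for orthonormal $X,Y$. Scalars stand for multiples of the identity, and inequalities between symmetric operators refer to their quadratic forms.

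If $F$ is a symmetric bilinear form on bivectors and $T$ is a 4-form, set
\[
F_T(\omega,\omega')=F(\omega,\omega')+T(\omega\wedge\omega').
\]
For a decomposable $\omega$ we have $F_T(\omega,\omega)=F(\omega,\omega)$. Hence, if $F=R+\kappa\la\cdot,\cdot\ra$ and $F_T$ is positive (negative) semidefinite for some $T$, then $K\geq-\kappa$ (respectively, $K\leq-\kappa$). This is Thorpe's trick \cite{Thorpe}. We will verify semidefiniteness as follows.

\begin{lemma}\label{lemma_stability}
Let $F^\epsilon$, $\epsilon\geq0$, be symmetric bilinear forms on a finite-dimensional space $\Lambda$ with $F^\epsilon\to F^0$ as $\epsilon\to0$. Let $\cG$ be a subspace on which $F^0$ is positive (negative) definite. Suppose $\Lambda=\cG+\ker F^\epsilon$ for each $\epsilon>0$. Then $F^\epsilon$ is positive (negative) semidefinite for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
For small $\epsilon$, the form $F^\epsilon$ is definite on $\cG$ with the same sign as $F^0$. Adding an element of $\ker F^\epsilon$ to $\omega\in\cG$ does not change $F^\epsilon(\omega,\omega)$.
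\end{proof}

\subsection{Curvature of $N$-Invariant Metrics}

Fix a vector space $\cN$ with an inner product, and let $\cS=\cN\oplus\RR H$ with $H$ a unit normal of $\cN$. For a Lie bracket $\nu=[\cdot,\cdot]$ on $\cN$, let $\nabla$ and $R^\nu$ be the Levi-Civita connection and the curvature of the corresponding left-invariant metric. The Koszul formula reads
\begin{equation}\label{koszul}
2\la\nabla_XY,U\ra=\la[X,Y],U\ra-\la[Y,U],X\ra+\la[U,X],Y\ra .
\end{equation}
Each $\nabla_X$ is skew-symmetric. For a symmetric operator $A$ on $\cN$, put
\begin{equation}\label{codazzi}
C(X,Y,U)=\la\nabla_X(AY)-\nabla_Y(AX)-A[X,Y],\,U\ra .
\end{equation}
This tensor is skew-symmetric in $X,Y$ and bilinear in $(\nu,A)$. It does not change when a scalar is subtracted from $A$.

\begin{definition}\label{def_R}
For symmetric operators $A,P$ on $\cN$, let $R=R[\nu,A,P]$ be the symmetric bilinear form on $\Lambda^2\cS$ given, for $X,Y,X',Y',U,U'\in\cN$, by
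\begin{align*}
R(X\wedge Y,X'\wedge Y')&=R^\nu(X\wedge Y,X'\wedge Y')-\la AX\wedge AY,X'\wedge Y'\ra,\\
R(X\wedge Y,U\wedge H)&=C(X,Y,U),\\
R(U\wedge H,U'\wedge H)&=-\la PU,U'\ra .
\end{align*}
We write $K[\nu,A,P]$ for its sectional curvature.
\end{definition}

Now let $N$ be a Lie group with Lie algebra $(\cN,\mu)$, and let $\varphi_t$, $t\in\RR$, be a smooth curve in $\mathrm{GL}(\cN)$. Let $g_t$ be the left-invariant metric on $N$ given by $\la\varphi_t\cdot,\varphi_t\cdot\ra$. Set $\mu_t=\varphi_t\mu(\varphi_t^{-1}\cdot,\varphi_t^{-1}\cdot)$, and let $A_t$ and $B_t$ be the symmetric and skew-symmetric parts of $D_t=\varphi_t'\varphi_t^{-1}$. The next lemma is standard; for the homogeneous case see \cite{Heintze}, \cite{EH}.

\begin{lemma}\label{lemma_curvature}
\begin{enumerate}
\item At each point of $\{t\}\times N$, the curvature of $dt^2+g_t$ is, up to a linear isometry, $R[\mu_t,A_t,P_t]$ with $P_t=A_t'+A_t^2+[A_t,B_t]$.
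\item Let $D$ be a derivation of $\mu$ with symmetric part $A$ and skew-symmetric part $B$. Let $\epsilon>0$. Give $N\rtimes_D\RR$ the left-invariant metric that equals $\epsilon^{-2}\la\cdot,\cdot\ra$ on $\cN$ and has $H$ as a unit normal. Its curvature is, up to a linear isometry, $R[\epsilon\mu,A,P]$ with $P=A^2+[A,B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $H=\partial_t$ and identify $X\in\cN$ with the vector field whose restriction to $\{t\}\times N$ is the left-invariant field $\varphi_t^{-1}X$. These fields have constant inner products, and $[X,Y]=\mu_t(X,Y)$, $[X,H]=D_tX$. By the Koszul formula, the ambient connection satisfies
\[
\bar\nabla_XY=\nabla_XY-\la A_tX,Y\ra H,\qquad\bar\nabla_XH=A_tX,\qquad\bar\nabla_HX=-B_tX,\qquad\bar\nabla_HH=0.
\]
The first two lines of Definition \ref{def_R} are therefore the Gauss and Codazzi equations. The third follows from
\[
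\bar R(X,H)H=-\bar\nabla_H(A_tX)-A_tD_tX=-(A_t'-B_tA_t+A_t^2+A_tB_t)X.
\]
For (2), identify $X\in\cN$ with the left-invariant field $\epsilon X$ on $N\rtimes_D\RR$. The same computation applies with $\mu_t=\epsilon\mu$ and $D_t=D$.
\end{proof}

\subsection{Heintze Groups}

Let $S=N\rtimes_D\RR$ be a Heintze group. We have $\cN=\bigoplus_\lambda\cN_\lambda$ and $[\cN_\lambda,\cN_{\lambda'}]\subseteq\cN_{\lambda+\lambda'}$. Write $D=\Ds+\Dn$ for the Jordan decomposition, and $\Ds=\Dr+\Di$, where $\Dr=\lambda$ on $\cN_\lambda$. All these operators are real polynomials in $D$, and $\Dr,\Di$ are real polynomials in $\Ds$.

\begin{lemma}\label{lemma_normal}
Every normalized left-invariant metric on $S$ is carried by an inner automorphism to one for which $H$ is a unit normal of $\cN$.
\end{lemma}

\begin{proof}
The group $\mathrm{Ad}(N)$ preserves $\cN$ and the affine space $H+\cN$. The orbit map at $H+X$ has differential $Y\mapsto[Y,H+X]=(D-\mathrm{ad}X)Y$. This map is invertible, since it agrees with $D$ on the successive quotients of the lower central series. So all orbits in the connected space $H+\cN$ are open, and the action is transitive.
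\end{proof}

\section{Minimum of Sectional Curvature}\label{section_minimum}

In this section and the next, $(\cN,\mu)$ is a metric Lie algebra and $A,P$ are symmetric operators on $\cN$. The subspaces $\cZ$ and $\cV$ below are allowed to be zero. The following argument adapts the splitting in \cite[Section 2.4]{Tatsuno}.

\begin{proposition}\label{prop_min}
Let $\beta>0$ and let $\cZ$ be a subspace of the center of $\cN$. Suppose that $A=\beta$ and $P=\beta^2$ on $\cZ$, and that $0<A<\beta$ and $P<\beta^2$ on the orthogonal complement $\cY$ of $\cZ$ in $\cN$. Then $K[\epsilon\mu,A,P]\geq-\beta^2$ for all small $\epsilon>0$.
\end{proposition}

\begin{proof}
Let $\nu=\epsilon\mu$, $F=R[\nu,A,P]+\beta^2\la\cdot,\cdot\ra$, and $\cE=\cZ\oplus\RR H$. Take $z,z',z''\in\cZ$ and $X\in\cN$. By \eqref{koszul}, $\nabla_zz'=0$. Hence $R^\nu(z,z')z''=0$ and $\la\nabla_zX,z'\ra=0$. Using $A-\beta$ in place of $A$ in \eqref{codazzi}, we get $C(z,z',X)=0$ and $C(z,X,z')=0$. Together with the assumptions on $A$ and $P$, this gives
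\[
F(z\wedge z',X\wedge z'')=F(z\wedge z',X\wedge H)=F(z'\wedge H,z\wedge X)=F(z\wedge H,X\wedge H)=0.
\]
In other words, $F(\Lambda^2\cE,\cE\wedge\cS)=0$.

Define a 4-form $T$ by $T(\xi\wedge\zeta)=-F(\xi,\zeta)$ for $\xi\in\Lambda^2\cE$ and $\zeta\in\Lambda^2\cY$, and by zero on the other summands of $\Lambda^4\cS=\bigoplus_i\Lambda^i\cE\otimes\Lambda^{4-i}\cY$. Then $\Lambda^2\cE\subseteq\ker F_T$.

As $\epsilon\to0$, we have $T\to0$ and $F_T\to F^0=R[0,A,P]+\beta^2\la\cdot,\cdot\ra$. The form $F^0$ is block diagonal, with blocks $\beta^2-\Lambda^2A$ on $\Lambda^2\cN$ and $\beta^2-P$ on $\cN\wedge H$. It is positive definite on $\cG=(\cY\wedge\cN)\oplus(\cY\wedge H)$, which is a complement of $\Lambda^2\cE$. By Lemma \ref{lemma_stability}, $F_T$ is positive semidefinite for small $\epsilon$.
\end{proof}

\section{Maximum of Sectional Curvature}\label{section_maximum}

\begin{setting}\label{setting_max}
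Let $\alpha>0$. Let $\cV\subseteq\cN$ be a subspace orthogonal to $[\cN,\cN]$ on which $A=\alpha$. Let $\cW$ be its orthogonal complement in $\cN$, and put $A_0=A-\alpha$. Thus $[\cN,\cN]\subseteq\cW$, $A_0\cV=0$, and $A_0\cW\subseteq\cW$.
\end{setting}

\begin{proposition}\label{prop_max}
In Setting \ref{setting_max}, assume further that
\begin{enumerate}
\item $[\cV,\cW]$ is orthogonal to $[\cV,\cV]$,
\item $P=\alpha^2$ on $\cV$, while $A=2\alpha$ and $P=4\alpha^2$ on $[\cV,\cV]$,
\item $A>\alpha$ and $P>\alpha^2$ on $\cW$.
\end{enumerate}
Then $K[\epsilon\mu,A,P]\leq-\alpha^2$ for all small $\epsilon>0$.
\end{proposition}

The hypotheses do not change when $\mu$ is multiplied by $\epsilon>0$. In the rest of this section, $[\cdot,\cdot]$, $\nabla$, and $C$ refer to $\nu=\epsilon\mu$. We need two computations. The formula for $R^\nu$ in the first is O'Neill's formula modulo a 4-form, as in \cite{BM}.

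\begin{lemma}\label{lemma_first_layer}
In Setting \ref{setting_max}, there is a 4-form $\sigma$ on $\cV$, quadratic in $\nu$, such that for $x,y,x',y'\in\cV$ and $U\in\cN$,
\begin{align}
R^\nu(x\wedge y,x'\wedge y')&=-\tfrac34\la[x,y],[x',y']\ra+\sigma(x,y,x',y'),\label{VVVV}\\
C(x,y,U)&=-\la A_0[x,y],U\ra,\label{CVVU}\\
C(y,U,x)&=\tfrac12\la A_0[x,y],U\ra.\label{CVUV}
\end{align}
\end{lemma}

\begin{proof}
Since $\cV\perp[\cN,\cN]$, formula \eqref{koszul} gives $\nabla_xy=\frac12[x,y]$ and $\la\nabla_Uy',x'\ra=\frac12\la U,[x',y']\ra$. Therefore
\[
\la R^\nu(x,y)y',x'\ra=-\tfrac14\la[x,x'],[y,y']\ra+\tfrac14\la[x,y'],[y,x']\ra-\tfrac12\la[x,y],[x',y']\ra.
\]
This is \eqref{VVVV} with the alternating form
\[
\sigma(x,y,x',y')=\tfrac14\big(\la[x,y],[x',y']\ra-\la[x,x'],[y,y']\ra+\la[x,y'],[y,x']\ra\big).
\]
Use $A_0$ in place of $A$ in \eqref{codazzi}. Then \eqref{CVVU} is immediate, and $C(y,U,x)=\la\nabla_y(A_0U),x\ra=-\la A_0U,\nabla_yx\ra$ gives \eqref{CVUV}.
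\end{proof}

\begin{lemma}\label{lemma_third_layer}
Under the hypotheses of Proposition \ref{prop_max}, let $x,y,v\in\cV$, $w\in\cW$, and $z=[x,y]$. Then
\begin{align}
R^\nu(x\wedge y,w\wedge v)&=\tfrac14\la[v,z],w\ra,\label{VVWV}\\
C(w,v,z)-C(z,w,v)&=\tfrac\alpha2\la[v,z],w\ra.\label{Cdifference}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{koszul} and hypothesis (1), for all $v\in\cV$, $z'\in[\cV,\cV]$, and $w'\in\cW$,
\begin{equation}\label{nabla_vz}
\la\nabla_vz',w'\ra=\tfrac12\la[v,z'],w'\ra=-\la\nabla_{z'}v,w'\ra.
\end{equation}
Since $\nabla_yv=\frac12[y,v]$ and $\nabla_xv=\frac12[x,v]$ lie in $[\cV,\cV]$, we obtain
\[
\la R^\nu(x,y)v,w\ra=\tfrac14\la[x,[y,v]]-[y,[x,v]],w\ra+\tfrac12\la[v,z],w\ra.
\]
By the Jacobi identity, $[x,[y,v]]-[y,[x,v]]=-[v,z]$. This proves \eqref{VVWV}.

Next, $A_0v=0$, $A_0z=\alpha z$, and $\la[w,v],z\ra=0$. Also $\la\nabla_wz,v\ra=\la\nabla_zw,v\ra=-\la w,\nabla_zv\ra$, because $[w,z]\perp v$. Hence \eqref{codazzi} and \eqref{nabla_vz} give
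\begin{align*}
C(w,v,z)&=\la A_0w,\nabla_vz\ra=\tfrac12\la[v,z],A_0w\ra,\\
C(z,w,v)&=-\la A_0w,\nabla_zv\ra+\alpha\la w,\nabla_zv\ra=\tfrac12\la[v,z],A_0w\ra-\tfrac\alpha2\la[v,z],w\ra.
\end{align*}
Subtracting proves \eqref{Cdifference}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_max}]
Let $F=R[\nu,A,P]+\alpha^2\la\cdot,\cdot\ra$. Throughout, $x,y,x',y',v\in\cV$, $w,w'\in\cW$, and $X,Y,U\in\cN$.

\smallskip
\noindent\textit{Step 1: the 4-form.} Define a 3-form $\tau$ on $\cN=\cV\oplus\cW$ by
\[
\tau(x,y,w)=-\tfrac\alpha2\la[x,y],w\ra,\qquad\tau(w,w',v)=-C(w,w',v),
\]
and by zero on $\Lambda^3\cV$ and $\Lambda^3\cW$. Put $\tilde C=C+\tau$. Since $A_0[x,y]=\alpha[x,y]$, formula \eqref{CVVU} gives
\begin{equation}\label{tildeC1}
\tilde C(x,y,U)=-\tfrac{3\alpha}2\la[x,y],U\ra.
\end{equation}
We also have
\begin{equation}\label{tildeC2}
\tilde C(X,Y,v)=0.
\end{equation}
Indeed, for $X,Y\in\cV$ this follows from \eqref{tildeC1}. For $X,Y\in\cW$ it is the definition of $\tau$. For $X=y$ and $Y=w$, it follows from \eqref{CVUV} and $\tau(y,w,v)=\tau(v,y,w)$. Finally, if $z=[x,y]$, then $\tau(w,v,z)=\tau(z,w,v)=-C(z,w,v)$, so \eqref{Cdifference} says that
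\begin{equation}\label{tildeC3}
\tilde C(w,v,z)=\tfrac\alpha2\la[v,z],w\ra.
\end{equation}
Define a 4-form $T$ on $\cS$ by
\begin{align*}
T(X,Y,U,H)&=\tau(X,Y,U),\\
T(x,y,x',y')&=-\sigma(x,y,x',y'),\\
T(x,y,w,w')&=-R^\nu(x\wedge y,w\wedge w')+\tfrac1{2\alpha}\tilde C(w,w',[x,y]),
\end{align*}
and by zero on the remaining summands $\Lambda^i\cV\otimes\Lambda^{4-i}\cW$, $i=0,1,3$. Then $T\to0$ as $\epsilon\to0$, and
\[
F_T(X\wedge Y,U\wedge H)=\tilde C(X,Y,U),\qquad F_T(X\wedge H,U\wedge H)=-\la(P-\alpha^2)X,U\ra.
\]

\smallskip
\noindent\textit{Step 2: the kernel.} By \eqref{tildeC2} and $Pv=\alpha^2v$, we have $v\wedge H\in\ker F_T$. We claim that
\[
\omega=x\wedge y-\tfrac1{2\alpha}\,z\wedge H,\qquad z=[x,y],
\]
lies in $\ker F_T$ as well. Note that $Ax\wedge Ay=\alpha^2x\wedge y$ and $(P-\alpha^2)z=3\alpha^2z$. By \eqref{tildeC1}, \eqref{VVVV}, \eqref{VVWV}, and \eqref{tildeC3},
\begin{align*}
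F_T(\omega,U\wedge H)&=-\tfrac{3\alpha}2\la z,U\ra+\tfrac1{2\alpha}\cdot3\alpha^2\la z,U\ra=0,\\
F_T(\omega,x'\wedge y')&=-\tfrac34\la z,[x',y']\ra+\tfrac1{2\alpha}\cdot\tfrac{3\alpha}2\la[x',y'],z\ra=0,\\
F_T(\omega,w\wedge v)&=\tfrac14\la[v,z],w\ra-\tfrac1{2\alpha}\cdot\tfrac\alpha2\la[v,z],w\ra=0.
\end{align*}
The definition of $T(x,y,w,w')$ gives $F_T(\omega,w\wedge w')=0$. These four types of bivectors span $\Lambda^2\cS$, so the claim holds.

\smallskip
\noindent\textit{Step 3: the complement.} Let $\cG=(\cW\wedge\cN)\oplus(\cW\wedge H)$. Since $[x,y]\wedge H\in\cG$, Step 2 shows that $\Lambda^2\cS=\cG+\ker F_T$. As $\epsilon\to0$, the form $F_T$ tends to the block diagonal form with blocks $\alpha^2-\Lambda^2A$ and $\alpha^2-P$. By hypothesis (3), this limit is negative definite on $\cG$. By Lemma \ref{lemma_stability}, $F_T$ is negative semidefinite for small $\epsilon$.
\end{proof}

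\section{Proof of the Main Theorems}\label{section_proofs}

\subsection{Proof of Theorem \ref{main_cusp} and Corollary \ref{main_volume}}\label{section_cusps}

Both results follow from an equivariant statement.

\begin{proposition}\label{prop_cusp}
Let $k\geq2$. Let $N$ be a nontrivial simply connected nilpotent Lie group of step at most $k$, and let $\Phi\subseteq\mathrm{Aut}(N)$ be a compact subgroup. Then there are $N\rtimes\Phi$-invariant metrics $g_t$ on $N$, depending smoothly on $t\in\RR$, such that:
\begin{enumerate}
\item $g=dt^2+g_t$ is a complete metric on $\RR\times N$ with $-k^2<K<-1$,
\item $g_t=e^{3t}\hat g$ for $t\geq1$, where $\hat g$ does not depend on $t$,
\item the volume element of $g_t$ decays exponentially as $t\to-\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main_cusp} assuming Proposition \ref{prop_cusp}]
If $\pi_1(M)$ is virtually abelian, then $M$ has a complete metric with $K\equiv-1$ by \cite[Corollary 1.3]{BK2}. Let $k\geq2$. By \cite[Corollary 1.2]{BK2}, a complete manifold of pinched negative curvature with amenable fundamental group is diffeomorphic either to the M\"obius band, or to the product of $\RR$ with a flat Euclidean vector bundle over a compact infranilmanifold. The first case is excluded, as $\pi_1(M)$ is not abelian. So $M$ is diffeomorphic to
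\[
\RR\times\big(\Gamma\backslash(N_0\times\RR^m)\big).
\]
Here $N_0$ is simply connected and nilpotent, $\Gamma\cong\pi_1(M)$ is a torsion-free cocompact discrete subgroup of $N_0\rtimes\Phi_0$ with $\Phi_0\subseteq\mathrm{Aut}(N_0)$ compact, and $\Gamma$ acts orthogonally on $\RR^m$.

By the theorems of Auslander and Malcev, $\Gamma\cap N_0$ is a lattice in $N_0$ of finite index in $\Gamma$, and $N_0$ has the same step as any of its lattices (see \cite{Dekimpe}). Hence $N_0$ has step at most $k$. Apply Proposition \ref{prop_cusp} to $N=N_0\times\RR^m$ and $\Phi=\Phi_0\times\mathrm O(m)$. The resulting metric is $\Gamma$-invariant and descends to $M$.
\end{proof}

For Corollary \ref{main_volume} we use the following result.

\begin{theorem}[{Ontaneda \cite[Theorem A and its Addendum]{Ontaneda}}]\label{theorem_Ontaneda}
Let $Q$ be a closed almost flat manifold, possibly disconnected, that bounds smoothly. Let $g$ be a complete metric of pinched negative curvature on $Q\times\RR$ such that $Q\times[0,\infty)$ has finite volume, and such that $g=e^{-2r}g_Q+dr^2$ for all sufficiently negative $r$, where $g_Q$ is a metric on $Q$. Suppose the sectional curvatures of $g$ lie in an open interval $(\kappa_1,\kappa_2)$ containing $-1$.

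Then $Q$ is the union of the cusp cross-sections of a complete finite volume manifold of pinched negative curvature whose sectional curvatures lie in $(\kappa_1,\kappa_2)$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{main_volume} assuming Proposition \ref{prop_cusp}]
Each component of $Q$ is diffeomorphic to a compact infranilmanifold \cite{Gromov}, \cite{Ruh}, whose nilpotent Lie group has step at most $k$. Applying Proposition \ref{prop_cusp} to each component, with the same $k$, gives a metric $g$ on $\RR\times Q$. In the coordinate $r=-\frac32t$, the metric $\frac94g$ satisfies the hypotheses of Theorem \ref{theorem_Ontaneda} with $(\kappa_1,\kappa_2)=(-\frac49k^2,-\frac49)$. Multiply the metric given by that theorem by $\frac49$ to obtain $M$.

Each cusp of $M$ is a quotient of a horoball, so its fundamental group injects into $\pi_1(M)$. Thus $\pi_1(M)$ contains a $k$-step nilpotent subgroup, and the last assertion follows from \cite[Theorem 1.1]{BK1}.
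\end{proof}

We now prove Proposition \ref{prop_cusp}. As in Shen \cite{Shen} and Belegradek--Kapovitch \cite[Section 3]{BK1}, we warp each layer of the lower central series by its own function. In \cite{BK1} these functions are exact exponentials deep in the cusp. Ours are only asymptotic to exponentials.

\begin{proof}[Proof of Proposition \ref{prop_cusp}]
\textit{Step 1: the homogeneous model.} Let $(\cN,\mu)$ be the Lie algebra of $N$, with a $\Phi$-invariant inner product. Let $\cN=\cN^1\supseteq\dots\supseteq\cN^{k+1}=0$ be the lower central series, and let $\cV_i$ be the orthogonal complement of $\cN^{i+1}$ in $\cN^i$. Since $[\cN^i,\cN^j]\subseteq\cN^{i+j}$, we can write $\mu$ as a finite sum
\[
\mu=\sum_{l\geq0}\mu^{(l)},\qquad\mu^{(l)}(\cV_i,\cV_j)\subseteq\cV_{i+j+l}.
\]
The term $\mu^{(0)}$ is the bracket of the associated graded Lie algebra. Let $D=i$ on $\cV_i$. For the bracket $\mu^{(0)}$ and the operators $A=D$, $P=D^2$, Proposition \ref{prop_min} applies with $\cZ=\cV_k$, $\beta=k$, and Proposition \ref{prop_max} applies with $\cV=\cV_1$, $\alpha=1$. So there is $\epsilon_0\in(0,1]$ such that
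\begin{equation}\label{model_bound}
-k^2\leq K[\epsilon\mu^{(0)},D,D^2]\leq-1\qquad\text{for all }0<\epsilon\leq\epsilon_0.
\end{equation}

\smallskip
\noindent\textit{Step 2: the metric.} Set $c=\frac32$ and $\delta=\frac1{8k}$. Choose a smooth function $\psi$ with $0\leq\psi'\leq1$, $\psi(t)=t$ for $t\leq-1$, and $\psi(t)=0$ for $t\geq1$. Put
\[
\theta=e^{\delta\psi},\qquad I(t)=\int_{-\infty}^t\theta,\qquad h(t)=t-I(t).
\]
Then $0<\theta\leq1$ and $0\leq\theta'\leq\delta\theta$. The function $h$ is nondecreasing, is constant on $[1,\infty)$, and satisfies $h(t)\leq\min\{t,1\}$. It follows that
\begin{equation}\label{h_bound}
e^{h}\leq e^2\theta.
\end{equation}
Indeed, $e^{h}\leq e^t\leq e^{\delta t}=\theta$ for $t\leq-1$, while $e^h\leq e$ and $\theta\geq e^{-1}$ for $t\geq-1$.

For $0<\epsilon\leq\epsilon_0$, define
\[
\varphi_t=\epsilon^{-1}\exp\big(h(t)D+cI(t)\big),\qquad g_t=\la\varphi_t\cdot,\varphi_t\cdot\ra.
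\]
The group $\Phi$ preserves each $\cV_i$, so $g_t$ is $N\rtimes\Phi$-invariant. The metric $g=dt^2+g_t$ is complete, since $t$ is 1-Lipschitz and $g$ is bi-Lipschitz to $dt^2+g_0$ over each bounded interval. In the notation of Lemma \ref{lemma_curvature}, $B_t=0$ and
\[
A_t=(1-\theta)D+\theta c,\qquad P_t=A_t^2+\theta'(c-D),\qquad\mu_t=\epsilon_t\sum_{l\geq0}e^{lh}\mu^{(l)},
\]
where $\epsilon_t=\epsilon e^{-cI(t)}\in(0,\epsilon]$. Since $A_t=c$ for $t\geq1$ and $A_t\geq1$ for all $t$, assertions (2) and (3) hold.

\smallskip
\noindent\textit{Step 3: comparison with the model.} Fix $t$, and let
\[
s=1-(1-\theta)^2=2\theta(1-\theta)+\theta^2,
\]
so that $\theta\leq s\leq\min\{2\theta,1\}$. Write $R[\nu,A,P]=R[0,A,P]+E[\nu,A]$. By Definition \ref{def_R}, $E[\nu,A]$ is the sum of a term quadratic in $\nu$ and a term bilinear in $(\nu,A)$. The curvature of $g$ is
\begin{equation}\label{convex}
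R[\mu_t,A_t,P_t]=(1-s)\,R[\epsilon_t\mu^{(0)},D,D^2]+\Delta_1+\Delta_2,
\end{equation}
where
\[
\Delta_1=R[0,A_t,P_t]-(1-s)R[0,D,D^2],\qquad\Delta_2=E[\mu_t,A_t]-(1-s)E[\epsilon_t\mu^{(0)},D].
\]

The form $\Delta_1$ is diagonal. Its eigenvalue is $-q_{ij}$ on $\cV_i\wedge\cV_j$ and $-q_{ii}-\theta'(c-i)$ on $\cV_i\wedge H$, where
\[
q_{ij}=\big((1-\theta)i+\theta c\big)\big((1-\theta)j+\theta c\big)-(1-\theta)^2ij=2\theta(1-\theta)\,\frac{c(i+j)}2+\theta^2c^2.
\]
Both $\frac12c(i+j)$ and $c^2$ lie in $[c,ck]$, so $cs\leq q_{ij}\leq cks$. Moreover $|\theta'(c-i)|\leq k\delta\theta\leq\frac s8$. Hence
\begin{equation}\label{Delta1}
-cks-\tfrac s8\leq\Delta_1\leq-cs+\tfrac s8.
\end{equation}

Next we estimate $\Delta_2$. The constants $c_1,c_2$ below are independent of $t$ and $\epsilon$. By \eqref{h_bound} and $h\leq1$,
\[
|\mu_t|\leq c_1\epsilon,\qquad|\mu_t-\epsilon_t\mu^{(0)}|\leq c_1\epsilon\theta,\qquad\|A_t-D\|\leq k\theta.
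\]
Therefore $E[\mu_t,A_t]-E[\epsilon_t\mu^{(0)},D]$ is $O(\epsilon\theta)$ and $sE[\epsilon_t\mu^{(0)},D]$ is $O(\epsilon s)$, uniformly in $t$. So $\Delta_2$ has operator norm at most $c_2\epsilon s$. Fix $\epsilon\leq\epsilon_0$ with $c_2\epsilon\leq\frac18$.

Evaluate \eqref{convex} on a unit decomposable bivector. By \eqref{model_bound} and \eqref{Delta1},
\begin{align*}
K&\leq-(1-s)-cs+\tfrac s4=-1-\tfrac s4,\\
K&\geq-(1-s)k^2-cks-\tfrac s4\geq-k^2+\tfrac{3s}4,
\end{align*}
where we used $k^2-ck\geq1$. Since $s>0$, assertion (1) follows.
\end{proof}

\subsection{Proof of Theorem \ref{main_rigidity}}\label{section_rigidity}

Assume the hypotheses of the theorem. By Lemma \ref{lemma_curvature}, the curvature of $S$ is $R=R[\mu,A,P]$, where $\mu=[\cdot,\cdot]$ is the bracket of $\cN$, $B=D-A$, and
\begin{equation}\label{P_identity}
P=A^2+[A,B]=AD+D^TA-A^2.
\end{equation}
The planes containing $H$ show that $\alpha^2\leq P\leq\beta^2$. The theorem is the conjunction of the next two lemmas, the first of which is standard.

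\begin{lemma}\label{lemma_ends}
We have $\alpha\leq a$ and $b\leq\beta$. Moreover, $A=\alpha$ on $\cN_\alpha$, $A=\beta$ on $\cN_\beta$, and $\cN_\alpha\perp[\cN,\cN]$.
\end{lemma}

\begin{proof}
By \eqref{P_identity}, $AD+D^TA>0$. Since $e^{tD}\to0$ as $t\to-\infty$,
\[
A=\int_{-\infty}^0e^{tD^T}(AD+D^TA)e^{tD}\,dt>0.
\]
If $X$ is a unit eigenvector of $A$ with eigenvalue $\kappa$, then $\la PX,X\ra=\kappa^2$. Hence $\alpha\leq A\leq\beta$.

Suppose $\cN_\lambda\neq0$, and let $(X_i)$ be an orthonormal basis of it. Then
\[
\sum_i\la AX_i,X_i\ra=\mathrm{tr}(D|_{\cN_\lambda})=\lambda\dim\cN_\lambda.
\]
So $\alpha\leq\lambda\leq\beta$. If $\lambda=\alpha$, then $\la(A-\alpha)X_i,X_i\ra=0$ for each $i$, and $A-\alpha\geq0$ gives $AX_i=\alpha X_i$. The case $\lambda=\beta$ is the same.

Finally, $D^T=2A-D$ preserves $\cN_\alpha$. So the orthogonal complement of $\cN_\alpha$ in $\cN$ is $D$-invariant. It must then be $\bigoplus_{\lambda>\alpha}\cN_\lambda$, which contains $[\cN,\cN]$.
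\end{proof}

\begin{lemma}
We have $A=2\alpha$ on $[\cN_\alpha,\cN_\alpha]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_ends}, Setting \ref{setting_max} holds with $\cV=\cN_\alpha$. Let $F=R+\alpha^2\la\cdot,\cdot\ra$, so that $F(\omega,\omega)\leq0$ for decomposable $\omega$. Take $x,y\in\cV$ and $U\in\cN$. Put $z=[x,y]$ and
\[
\omega_r=(x+rU)\wedge(H+ry)=x\wedge H+r(x\wedge y+U\wedge H)+r^2\,U\wedge y.
\]
Since $Ax=\alpha x$, we have $\la Px,x\ra=\alpha^2|x|^2$. So the nonpositive polynomial $r\mapsto F(\omega_r,\omega_r)$ vanishes at $r=0$, and its coefficient of $r^2$ is nonpositive:
\[
F(x\wedge y,x\wedge y)+2C(x,y,U)+2C(U,y,x)-\la(P-\alpha^2)U,U\ra\leq0.
\]
By Lemma \ref{lemma_first_layer}, this reads
\[
-\tfrac34|z|^2-3\la(A-\alpha)z,U\ra-\la(P-\alpha^2)U,U\ra\leq0.
\]
Take $U=-\frac z{2\alpha}$, multiply by $4\alpha^2$, and use \eqref{P_identity}. We get
\[
|Az|^2-2\la Az,Dz\ra+6\alpha\la Az,z\ra-8\alpha^2|z|^2\leq0.
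\]
Since $\la Dz,z\ra=\la Az,z\ra$, this is equivalent to
\begin{equation}\label{resonance}
|(A-2\alpha)z|^2\leq2\la(A-3\alpha)z,(D-2\alpha)z\ra.
\end{equation}

Let $(x_i)$ be an orthonormal basis of $\cV$. As $D-\alpha$ is skew-symmetric on $\cV$, the vectors $x_i(t)=e^{t(D-\alpha)}x_i$ form an orthonormal basis of $\cV$ for every $t$. Since $D$ is a derivation,
\[
z_{ij}(t):=[x_i(t),x_j(t)]=e^{t(D-2\alpha)}[x_i,x_j].
\]
The sum $\sum_{i,j}\la(A-3\alpha)z_{ij}(t),z_{ij}(t)\ra$ is the trace of a bilinear form on $\cV\otimes\cV$, so it is independent of $t$. Its derivative at $t=0$ is the sum of the right-hand sides of \eqref{resonance} over $z=[x_i,x_j]$. Hence $\sum_{i,j}|(A-2\alpha)[x_i,x_j]|^2\leq0$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main_characterization}}\label{section_characterization}

Let $\cL=\cN_\alpha+[\cN_\alpha,\cN_\alpha]+\cN_\beta$. Each of the three summands is $D$-invariant.

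\begin{lemma}
Condition (1) implies condition (2).
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_normal}, we may assume that $H$ is a unit normal of $\cN$. By Theorem \ref{main_rigidity}, $\alpha\leq a$, $b\leq\beta$, and $A$ is a scalar on each summand of $\cL$. On each summand, $D$ is therefore a scalar plus a skew-symmetric operator, and so it is semisimple. Thus $\Dn(\cL)=0$. Also, $D^T=2A-D$ preserves $\cL$. So its orthogonal complement $\cL^\perp$ in $\cN$ is invariant under $D$, and hence under $\Dn$. It follows that $\Dn(\cN)=\Dn(\cL^\perp)\subseteq\cL^\perp$.
\end{proof}

\begin{lemma}
Condition (2) implies condition (1).
\end{lemma}

\begin{proof}
We first choose an inner product on $\cN$. We have $\Dn(\cL)\subseteq\cL\cap\Dn(\cN)=0$. Since $\Ds$ is semisimple and $\cL\cap\Dn(\cN)=0$, there is a $\Ds$-invariant complement $\cM$ of $\cL$ that contains $\Dn(\cN)$. In particular, $\cM$ is $\Dn$-invariant. Choose $\Ds$-invariant subspaces $\cM_j$ with $\Dn^j(\cM)=\cM_j\oplus\Dn^{j+1}(\cM)$. Then
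\[
\cN=\cL\oplus\cM_0\oplus\cM_1\oplus\cdots,\qquad\Dn(\cM_j)\subseteq\bigoplus_{i>j}\cM_i.
\]
On each summand, use a real canonical basis for $\Ds$ to fix an inner product making $\Dr$ symmetric and $\Di$ skew-symmetric. Declare the summands orthogonal, and multiply the inner product on $\cM_j$ by $r^{2j}$, where $0<r<1$. For the resulting inner product, $\Dr$ is symmetric, $\Di$ is skew-symmetric, and $\|\Dn\|=O(r)$. The spaces $\cN_\lambda$ are mutually orthogonal. Both $\Dn$ and $\Dn^T$ vanish on $\cL$, the latter because $\cL\perp\Dn(\cN)$.

Let $A_{\mathrm{nil}}$ and $B_{\mathrm{nil}}$ be the symmetric and skew-symmetric parts of $\Dn$. Taking transposes shows that $\Dr$ and $\Di$ commute with $\Dn^T$, and hence with $A_{\mathrm{nil}}$ and $B_{\mathrm{nil}}$. So the operators of Lemma \ref{lemma_curvature}(2) are
\[
A=\Dr+A_{\mathrm{nil}},\qquad P=(\Dr+A_{\mathrm{nil}})^2+[A_{\mathrm{nil}},B_{\mathrm{nil}}].
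\]
They preserve each $\cN_\lambda$. They agree with $\Dr$ and $\Dr^2$ on $\cL$, and differ from them by $O(r)$ on $\cN$. Fix $r$ so small that $A>\alpha$ and $P>\alpha^2$ on $\cN_\lambda$ for all $\lambda>\alpha$, and $A<\beta$ and $P<\beta^2$ on $\cN_\lambda$ for all $\lambda<\beta$.

The subspace $\cZ=\cN_\beta$ is central, since $\cN_\lambda=0$ for $\lambda>\beta$. So Proposition \ref{prop_min} applies. Next let $\cV=\cN_\alpha$, so that $\cW=\bigoplus_{\lambda>\alpha}\cN_\lambda$. Then
\[
[\cN,\cN]\subseteq\cW,\qquad[\cV,\cV]\subseteq\cN_{2\alpha}\cap\cL,\qquad[\cV,\cW]\subseteq\bigoplus_{\lambda>2\alpha}\cN_\lambda.
\]
So Proposition \ref{prop_max} applies too. For small $\epsilon>0$ we obtain $-\beta^2\leq K[\epsilon\mu,A,P]\leq-\alpha^2$. By Lemma \ref{lemma_curvature}(2), this is the sectional curvature of a normalized left-invariant metric on $S$.
\end{proof}

Condition (2) always holds when $\alpha<a$ and $b<\beta$, since then $\cL=0$. On the other hand, $\alpha\leq a$ and $b\leq\beta$ imply $\beta/\alpha\geq b/a$, with equality only if $\alpha=a$ and $\beta=b$. This proves the remaining assertions of Theorem \ref{main_characterization}.

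\section{Examples}\label{section_examples}

\subsection{A Cusp That Is Better Pinched Than Its Heintze Groups}

\begin{example}\label{example_filiform}
Let $\cN$ have the basis $X_1,\dots,X_5$ with nonzero brackets
\[
[X_1,X_2]=X_3,\qquad[X_1,X_3]=X_4,\qquad[X_1,X_4]=[X_2,X_3]=X_5.
\]
It is 4-step nilpotent. Its structure constants are rational, so $N$ has a lattice $\Gamma$.

For $i=3,4,5$, the span of $X_i,\dots,X_5$ is a term of the lower central series. The span of $X_2,\dots,X_5$ is the centralizer of the span of $X_4,X_5$. Hence every derivation is triangular. Its diagonal entries satisfy $d_3=d_1+d_2$, $d_4=d_1+d_3$, and $d_5=d_1+d_4=d_2+d_3$, so $d_i=i\,d_1$. By Theorem \ref{main_characterization}, every negatively curved left-invariant metric on a Heintze group $N\rtimes_D\RR$ has pinching at least $25$. The value $25$ is attained, since $D$ has distinct eigenvalues. In contrast, Proposition \ref{prop_cusp} gives a complete metric of pinching $16$ on $\RR\times(\Gamma\backslash N)$.
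\end{example}

\subsection{Two Derivations with the Same Jordan Form}

\begin{example}\label{example_resonance}
Let $\cN=\mathrm{heis}_3(\RR)\oplus\RR^3$ have the basis $X,Y,Z,W_1,W_2,U$ with the single nonzero bracket $[X,Y]=Z$. Let $D_0=\mathrm{diag}(1,1,2,2,2,3)$ in this basis. Define derivations $D_1$ and $D_2$ that agree with $D_0$ on all basis vectors except $W_1$, where
\[
D_1W_1=2W_1+W_2,\qquad D_2W_1=2W_1+Z.
\]
They have the same Jordan form, and both are diagonal on $\cN_1=\mathrm{span}\{X,Y\}$ and on $\cN_3=\RR U$. The images of their nilpotent parts are $\RR W_2$ and $\RR Z=[\cN_1,\cN_1]$, respectively.

By Theorem \ref{main_characterization}, $N\rtimes_{D_1}\RR$ has a left-invariant metric with $-9\leq K\leq-1$. The group $N\rtimes_{D_2}\RR$ has left-invariant metrics with $-9-\epsilon\leq K\leq-1$ for every $\epsilon>0$, but none with $-9\leq K\leq-1$.
\end{example}

\begin{thebibliography}{BK06}

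\bibitem[BK05]{BK1}
I.~Belegradek and V.~Kapovitch, \textit{Pinching estimates for negatively curved manifolds with nilpotent fundamental groups}, Geom. Funct. Anal. \textbf{15} (2005), 929--938; arXiv:math/0405579.

\bibitem[BK06]{BK2}
I.~Belegradek and V.~Kapovitch, \textit{Classification of negatively pinched manifolds with amenable fundamental groups}, Acta Math. \textbf{196} (2006), 229--260; arXiv:math/0402268.

\bibitem[BM18]{BM}
R.~G. Bettiol and R.~A.~E. Mendes, \textit{Strongly positive curvature}, Ann. Global Anal. Geom. \textbf{53} (2018), 287--309.

\bibitem[Dek96]{Dekimpe}
K.~Dekimpe, \textit{Almost-Bieberbach Groups: Affine and Polynomial Structures}, Lecture Notes in Math. 1639, Springer, 1996.

\bibitem[EH96]{EH}
P.~Eberlein and J.~Heber, \textit{Quarter pinched homogeneous spaces of negative curvature}, Internat. J. Math. \textbf{7} (1996), 441--500.

\bibitem[Gro78]{Gromov}
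M.~Gromov, \textit{Almost flat manifolds}, J. Differential Geom. \textbf{13} (1978), 231--241.

\bibitem[GT87]{GT}
M.~Gromov and W.~Thurston, \textit{Pinching constants for hyperbolic manifolds}, Invent. Math. \textbf{89} (1987), 1--12.

\bibitem[Hea20]{Healy}
B.~B. Healy, \textit{Pinched curvature in Heintze groups of Carnot-type}, arXiv:2002.04594.

\bibitem[Hei74]{Heintze}
E.~Heintze, \textit{On homogeneous manifolds of negative curvature}, Math. Ann. \textbf{211} (1974), 23--34.

\bibitem[Ont20]{Ontaneda}
P.~Ontaneda, \textit{Riemannian hyperbolization}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{131} (2020), 1--72. Statements are quoted from the preprint version, \textit{Pinched smooth hyperbolization}, arXiv:1110.6374.

\bibitem[P\"ut99]{Puttmann}
T.~P\"uttmann, \textit{Optimal pinching constants of odd dimensional homogeneous spaces}, Invent. Math. \textbf{138} (1999), 631--684.

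\bibitem[Ruh82]{Ruh}
E.~A. Ruh, \textit{Almost flat manifolds}, J. Differential Geom. \textbf{17} (1982), 1--14.

\bibitem[She94]{Shen}
Z.~Shen, \textit{On complete Riemannian manifolds with collapsed ends}, Pacific J. Math. \textbf{163} (1994), 175--182.

\bibitem[Tat26]{Tatsuno}
T.~Tatsuno, \textit{Sectional curvature pinching of two-step nilmanifolds}, arXiv:2609.13052.

\bibitem[Tho71]{Thorpe}
J.~A. Thorpe, \textit{The zeros of nonnegative curvature operators}, J. Differential Geom. \textbf{5} (1971), 113--125.

\end{thebibliography}

\end{document}
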